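\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cA}{{\cal A}}
\newcommand{\ot}{\otimes}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\qedin}[1]{\hfill{\it Q.e.d. in #1}\medskip}
\newcommand{\head}[1]{\begin{center}#1\end{center}}

\begin{document}

\title{{\bf On the shape of the Betti tables of Segre powers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which graded Betti numbers of the Segre embedding of
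$\PP^a\times\dots\times\PP^a$ ($n$ copies) are nonzero. In each row of the
Betti table we give an explicit interval of nonzero entries. We prove that all
the other entries of the row vanish, except possibly in the first $q_0$ and the
last $q_0$ rows, where $q_0$ depends only on $a$. For $a\geq 2$, the ends of the
rows of large index were previously known only in every $a$-th row.
\end{abstract}

\def\thefootnote{}
\footnotetext{{\bf 2020 Mathematics Subject Classification:} 13D02, 14M25.}
\def\thefootnote{\arabic{footnote}}

\section{Introduction}

Let $L$ be a very ample line bundle on a complex projective variety $Y$. Put
$H=H^0(Y,L)$ and $R_q=H^0(Y,L^q)$. Following Green \cite{Gr}, we write
$K_{p,q}(Y)$ for the middle cohomology of
$$\Lambda^{p+1}H\ot R_{q-1}\longrightarrow\Lambda^{p}H\ot R_{q}
\longrightarrow\Lambda^{p-1}H\ot R_{q+1}.$$
This is the space of minimal $p$-th syzygies of degree $p+q$ of $R=\oplus R_q$
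over $Sym\,H$. Its dimension is the entry in column $p$ and row $q$ of the Betti
table. Property $N_p$ says that the rows $q\geq2$ begin after column $p$. The
general problem behind it is to find where every row begins and ends.

For $Y=\PP^{a_1}\times\dots\times\PP^{a_n}$ and $L=\cO(1,\dots,1)$ the following
is known.

{\it Case of two factors}, where the whole resolution is known:

\begin{theorem} ({\bf Lascoux}) \cite{Las}, \cite{We}.
If $n=2$ and $1\leq q\leq\min(a_1,a_2)$, then row $q$ begins at $p=q^2$.
\end{theorem}

{\it Case of any number of factors:}

\begin{theorem} ({\bf Rubei}) \cite{Ru1}, \cite{Ru2}.
If $n\geq3$, then $K_{p,2}(Y)=0$ for $p\leq 3$, and $K_{4,2}(Y)\neq0$.
\end{theorem}

From now on we fix $a\geq1$. We put $v=a+1$ and $X_n=(\PP^a)^n$, and we always
write
$$q=sa+t,\qquad 0\leq t<a.$$
The nonzero rows of the Betti table of $X_n$ are those with $0\leq q\leq(n-1)a$.

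\begin{theorem}\label{ORS} ({\bf Oeding-Raicu-Sam})
\cite[Main Theorem and Section 3]{ORS}.

(i) $K_{p,q}(X_n)=0$ for $p+q<(t^2+t)v^s+v^{s+1}-v$. This bound is attained if
$t=0$ and $n>s$.

(ii) If $a=1$ and $0\leq q\leq n-1$, then $K_{p,q}(X_n)\neq0$ if and only if
$2^{q+1}-2\leq p+q\leq 2^n-2^{n-q}$.
\end{theorem}

(See \cite{Sn} and \cite{Ra} for finiteness and stability results on these
syzygies.)

Our aim is the analogue of (ii) for every $a$. Define
$$T(q)=(t+1)(v^{s+1}-v+t).$$
This exceeds the bound in (i) by $t(a-t)(v^s-1)$, so for $t\neq0$ the two
differ already in the leading term. In Section 2 we show:

\begin{theorem}\label{main}
There is an integer $q_0=q_0(a)$ such that $K_{p,q}(X_n)=0$ for all $n$, all
$q\geq q_0$ and all $p$ with $p+q<T(q)$.
\end{theorem}

In Section 3, which is independent of Section 2, we show:

\begin{proposition}\label{nonvan}
Let $0\leq q\leq(n-1)a$ and $q^*=(n-1)a-q$. Then $K_{p,q}(X_n)\neq0$ whenever
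$$T(q)\leq p+q\leq v^n-v-T(q^*).$$
\end{proposition}

The coordinate ring of $X_n$ is Gorenstein. Therefore
\begin{equation}\label{dual}
K_{p,q}(X_n)^*\cong K_{p^*,q^*}(X_n)\quad\mbox{when }(p+q)+(p^*+q^*)=v^n-v,
\end{equation}
and we obtain:

\begin{corollary}\label{shape}
Let $q_0\leq q\leq(n-1)a-q_0$. Then $K_{p,q}(X_n)\neq0$ if and only if
$$T(q)\leq p+q\leq v^n-v-T(q^*).$$
The upper bound is the exact end of row $q$ for all $0\leq q\leq(n-1)a-q_0$. For
instance, if $1\leq q\leq a$ and $n$ is large, row $q$ ends at
$p=q(v^{n-1}+a-q-1)$.
\end{corollary}

A {\it subproduct} of $X_n$ is a product of linear subspaces of the factors.
By functoriality, its groups $K_{p,q}$ are direct summands of those of $X_n$.
So Theorem \ref{main} and the first step of Section 3 give:

\begin{corollary}
Let $Y=\PP^{a_1}\times\dots\times\PP^{a_n}$ with all $a_i\leq a$, and let
$q\geq q_0$. Then $K_{p,q}(Y)=0$ for $p+q<T(q)$. Row $q$ begins exactly at
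$p+q=T(q)$ if $(\PP^a)^{s+1}\times\PP^t$ is a subproduct of $Y$.
\end{corollary}

Some restriction on $q$ is necessary. For $a=3$ we have $T(4)=26$, while the
subproduct $(\PP^2)^3$ has $K_{20,4}\neq0$. Our proof gives no value for $q_0$,
and we do not determine the exceptional rows.

As in \cite{ORS}, we remove one factor at a time by the Kempf-Weyman technique.
This gives the bound $T(q)$ if some factor contributes exactly $t$ to the row
index, so the problem is to exclude syzygies to which every factor can
contribute $a$. The main new tool is Proposition \ref{ann}, on modules over an
exterior algebra. Its proof uses the principle known as monogamy of
entanglement; see \cite{DPS}, and \cite{JLV} for an approach through the
Nullstellensatz. We also use a Laplacian in the manner of \cite{Ko}, \cite{FH},
\cite{Ra}. The nonvanishing follows the Artinian reduction method of
\cite{EEL}, applied in \cite{ORS} to $a=1$ and to $q=1$.

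\section{Proof of Theorem \ref{main}}

By Theorem \ref{ORS} we may assume $a\geq2$.

\begin{notation}
Write $X_n=\PP(V_1)\times\dots\times\PP(V_n)$, where
$H^0(\PP(V_c),\cO(1))=V_c$. Put $H_n=V_1\ot\dots\ot V_n$ and
$K^q_m(n)=K_{m-q,q}(X_n)$. Partitions have at most $v$ parts, numbered
$\lambda_0\geq\dots\geq\lambda_a$. A {\em component} of $K^q_m(n)$ is a tuple
$(\lambda^1,\dots,\lambda^n)$ of partitions of $m$ such that
$\bigotimes_cS_{\lambda^c}V_c$ occurs in $K^q_m(n)$. Let
$$\tau(q)=\min\{m:\ K^q_m(n)\neq0\mbox{ for some }n\},\qquad
N(q)=(t+1)v^{s+1}.$$
\end{notation}

By Theorem \ref{ORS} and Proposition \ref{nonvan},
\begin{equation}\label{crude}
v^{s+1}-v\leq\tau(q)\leq T(q)\leq N(q).
\end{equation}
We must show that $\tau(q)=T(q)$ for large $q$.

Let $U$ be a finite dimensional vector space. A {\it module} is a finite
dimensional graded $\Lambda U$-module, with $U$ in degree $1$. Graded tensor
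products follow the usual sign rule, and pure tensors are nonzero by definition.
An element of an exterior algebra {\it has $j$ factors in} a subspace $W$ if it
lies in the ideal generated by $\Lambda^jW$.

\begin{definition}
Let $Y$ be $X_r$ or a line, with its hyperplane bundle $L$. Let $E=H^0(Y,L)^*$
and $\cQ=(E\ot\cO_Y)/L^{-1}$. To a module $P$ we attach the graded vector bundle
$$\cP=\Lambda(U\ot E)\ot_{\Lambda(U\ot L^{-1})}
\Big(\bigoplus_\alpha P_\alpha\ot L^{-\alpha}\Big).$$
For $Y=X_r$ we put $\Phi^r(P)=H^0(X_r,\cP)$, a module over $\Lambda(U\ot E)$.
\end{definition}

The functor $P\mapsto\cP$ is exact. Pushing forward one factor at a time shows
that $\Phi^r$ is the $r$-th iterate of $\Phi=\Phi^1$. The submodules
$P_{\geq\alpha}$ give subbundles $\cP^{\geq\alpha}$, whose successive quotients
in degree $d$ are
\begin{equation}\label{gr}
P_\alpha\ot\Lambda^{d-\alpha}(U\ot\cQ)\ot L^{-\alpha}.
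\end{equation}
The {\it order} of a nonzero homogeneous section $\sigma$ is the largest
$\alpha$ such that $\sigma$ lies in $\cP^{\geq\alpha}$. Its {\it leading term}
$\bar\sigma$ is its image in (\ref{gr}). For $y\in Y$, we let
$sp_y(\sigma)\subseteq P_\alpha$ be the span of the coefficients of
$\bar\sigma(y)$.

\begin{remark}\label{Bott}
Let $\alpha\geq0$. The theorem of Bott and the Cauchy formula
\cite[4.1.9, 2.3.3]{We} give the following.

(a) If $H$ is a vector space and $S_\lambda V$ occurs in
$H^j(\PP(V),\Lambda^l(H\ot\cQ^*)\ot L^\alpha)$, then $\lambda_j=\alpha+j$.

(b) If $\Lambda^l(U\ot\cQ)\ot L^{-\alpha}$ has a nonzero section on $\PP^a$, then
$l\geq a\alpha$. So if $P$ lives in degrees $\geq\alpha$, then $\Phi^r(P)$ lives
in degrees $\geq\alpha v^r$. In particular, a nonzero section of
$\Lambda^l(U\ot\cQ)\ot L^{-\alpha}$ on $X_r$ forces $l+\alpha\geq\alpha v^r$.
\end{remark}

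\head{MODULES OVER AN EXTERIOR ALGEBRA}

Suppose that $0\neq f\in P_u$ is killed by a subspace $U_0\subseteq U$ of
dimension $u$. On $\PP(V)$ the line bundle
$f\ot\Lambda^{ua}(U_0\ot\cQ)\ot L^{-u}$ is trivial. It embeds in $\cP$, because
$U_0\ot L^{-1}$ kills $f$. We thus get a nonzero element
\begin{equation}\label{lift}
f'\in\Phi(P)_{uv},\qquad (U_0\ot V^*)f'=0.
\end{equation}
Repeating this gives nonzero elements of $\Phi^r(P)$ of degree $uv^r$ for all
$r$. We need a converse.

\begin{proposition}\label{ann}
Let $P$ be a module living in degrees $\geq0$ and let $u>0$ be real. Suppose
that, for infinitely many $r$, $\Phi^r(P)$ is nonzero in some degree
$\leq uv^r$. Then there are $0\neq f\in P_\beta$ and $U_0\subseteq U$ with
$U_0f=0$ and $\beta\leq\dim U_0\leq u$.
\end{proposition}

\begin{notation}
Let $z_i$ be a basis of $U$ and let $\iota_i$ be the contractions with the dual
basis. On $P\ot\Lambda U$ put $\theta=\sum_iz_i\ot\iota_i$. Let $Z(P)$ be the
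direct sum, over all $\nu\geq\alpha$, of the kernels of $\theta^{\nu-\alpha+1}$
on $P_\alpha\ot\Lambda^\nu U$.
\end{notation}

On $\Lambda U\ot\Lambda U=\Lambda(U\ot\CC^2)$, the operator $\theta$ is a
standard nilpotent generator of $sl_2$. Hence
\begin{equation}\label{lef}
\theta^j\mbox{ is injective on }\Lambda^bU\ot\Lambda^\nu U
\quad\mbox{for }0\leq j\leq\nu-b.
\end{equation}
For the same reason, $Z(\Lambda U)$ is killed by the opposite generator
$\sum_i\iota_i\ot z_i$.

\begin{lemma}\label{line}
Let $Y$ be a line, and let $\sigma$ be a section of $\cP^{\geq\alpha}$ of degree
$\alpha+\nu$. At every point, the image of $\sigma$ in (\ref{gr}), viewed in
$P_\alpha\ot\Lambda^\nu U$, lies in $Z(P)$.
\end{lemma}

\pf Every module embeds in a free one. So we may assume that $P$ is free on one
generator, of degree $\gamma$. Then $\cP=\Lambda(U\ot E)\ot L^{-\gamma}$, and
$\cP^{\geq\alpha}$ consists of the elements with $\alpha-\gamma$ factors in
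$U\ot L^{-1}$.

Decompose $\Lambda^{\alpha+\nu-\gamma}(U\ot E)$ into irreducible $SL(E)$-modules.
A summand $S^\ell E$ contributes to (\ref{gr}) only if
$\ell-2i=\nu-\alpha+\gamma$ for some $0\leq i\leq\ell$. It then meets
$\cP^{\geq\alpha}$ in $S^{\ell-i}E\ot L^{-i-\gamma}$. This bundle has sections
only if $i+\gamma\leq0$, that is, $\ell-i\leq\nu-\alpha$. Finally,
$\theta^{\ell-i+1}$ kills the weight vector in question.
\qedin{Lemma \ref{line}}

\begin{lemma}\label{socle}
(a) If $g\ot w\in Z(\Lambda U)$ is a pure tensor with $w\in\Lambda^\nu U$, then
$g\in\Lambda U_0$ for a subspace $U_0$ of dimension $\leq\nu$.

(b) If $f\ot g\in Z(P)$ is a pure tensor with $f\in P_\alpha$ and
$g\in\Lambda^\nu U_0$, then $U_0$ kills a nonzero homogeneous element of $P$ of
degree $\leq\dim U_0$.
\end{lemma}

\pf (a) We have $\sum_i\iota_ig\ot(z_i\wedge w)=0$. The vectors
$\sum_i\varphi(\iota_ig)z_i$, for $\varphi$ a linear functional, span the
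smallest $U_0$ with $g\in\Lambda U_0$. All of them divide $w$.

(b) Suppose not. The injective hull of $P$ over $\Lambda U_0$ is free and has
the same socle as $P$. So its generators have degrees $\gamma\geq1$. By
(\ref{lef}), $\theta^{\nu-\alpha+1}$ is injective on each
$\Lambda^{\alpha-\gamma}U_0\ot\Lambda^\nu U_0$. It is therefore injective on
$P_\alpha\ot\Lambda^\nu U_0$, a contradiction.
\qedin{Lemma \ref{socle}}

\begin{lemma}\label{mono}
Let $A,W$ be finite dimensional vector spaces. There is a $k$, depending only
on their dimensions, with the following property. Let $Z\subseteq A\ot W$ be a
subspace. Suppose that a nonzero element of $A\ot W^{\ot k}$ lies in
$Z\ot W^{\ot(k-1)}$ for each of the $k$ ways of pairing $A$ with a factor $W$.
Then $Z$ contains a pure tensor.
\end{lemma}

\pf Let $I_k(Z)$ be the intersection of these $k$ subspaces. Assume that $Z$
contains no pure tensor. Put $W'=W\ot W$ and $Z'=Z\ot W\subseteq A\ot W'$. Then
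$Z'$ contains no pure tensor either. So the map
$$Z'^\perp\ot Sym(W'^*)(-1)\longrightarrow A^*\ot Sym(W'^*)$$
is onto at every nonzero point of $W'$, and its cokernel vanishes in large
degrees $k$. Dually, $A\ot S^kW'$ meets $Z'\ot W'^{\ot(k-1)}$ in $0$.

If $I_k(Z)\neq0$, it shares an irreducible representation of the symmetric
group with $W^{\ot k}$. Then $I_k(Z)\ot W^{\ot k}$ has a nonzero invariant, and
this lies in the intersection just considered. So $I_k(Z)=0$ for large $k$.

The sets $\{Z:I_k(Z)=0\}$ are open in the Grassmannians of $A\ot W$ and increase
with $k$. They stabilize, so one $k$ works for all $Z$.
\qedin{Lemma \ref{mono}}

Given $y\in X_r$, choose a basis of each $V_c^*$, numbered $0,\dots,a$, whose
$0$-th vector represents the $c$-th coordinate of $y$. Let $\xi_I$, for
$I\in\{0,\dots,a\}^r$, be the product basis of $E$. Then
$$\Lambda(U\ot\cQ_y)=\bigotimes_{I\neq0}\Lambda(U\ot\xi_I),$$
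and we speak of the multidegree $(\nu_I)$ of an element. Call $I$ {\it simple}
if exactly one of its entries is nonzero. In that case $\xi_0$ and $\xi_I$ span a
line contained in $X_r$.

\begin{lemma}\label{light}
Let $P$ live in degrees $\geq0$. Fix $u>0$ and positive integers $h,j$ with
$j>u(ha+1)$. The following holds for all large $r$. Let
$0\neq\sigma\in\Phi^r(P)$ have degree $\leq uv^r$, and let $y$ be general. Then
$\bar\sigma(y)$ has a nonzero multihomogeneous part with $\sum\nu_I<j$, where the
sum is over the $ha$ simple $I$ supported on the first $h$ factors.
\end{lemma}

\pf Write $X_r=X_h\times X_{r-h}$, and use the indices $1,2$ for objects on these
two factors. Let $\cT\subseteq E_1\ot\cO$ be the bundle of affine tangent spaces
of $X_h$. It has rank $ha+1$. Let $\alpha$ be the order of $\sigma$. If the
conclusion fails, then $\bar\sigma$ has, at every point, $j$ factors in
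$U\ot((\cT\ot L_2^{-1})/L^{-1})$.

First fix a point $y_1$ of $X_h$. Let $T$ be a complement of the line
$L_1^{-1}$ in $\cT_{y_1}$, and let $E_1'$ be a complement of $\cT_{y_1}$ in
$E_1$. On $\{y_1\}\times X_{r-h}$ we have
$$\cQ=\cQ_2\oplus(T\ot E_2)\oplus(E_1'\ot E_2).$$
Consider a nonzero part of $\bar\sigma$ of total degree $J$ in the first two
summands. Filter it by the number of factors in $U\ot T\ot L_2^{-1}$. For some
$j'\geq j$ we get a nonzero section of
$$\Lambda^{J-j'}\big((U\oplus(U\ot T))\ot\cQ_2\big)\ot L_2^{-\alpha-j'}.$$
Remark \ref{Bott}(b) gives $J\geq jv^{r-h}$. Thus $\bar\sigma$ has everywhere
$jv^{r-h}$ factors in $U\ot((\cT\ot E_2)/L^{-1})$.

Now fix $y_2\in X_{r-h}$ such that $\bar\sigma\neq0$ on $X_h\times\{y_2\}$. There
$\cQ=\cQ_1\oplus(E_1\ot E_2')$, where $E_2'$ is a complement of the line
$L_2^{-1}$. So $\bar\sigma$ restricts to an element of
$$H^0({\cal G})\ot\Lambda(U\ot E_1\ot E_2'),\qquad
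{\cal G}=P_\alpha\ot\Lambda(U\ot\cQ_1)\ot L_1^{-\alpha}.$$
It has everywhere $jv^{r-h}-v^h\dim U$ factors in $U\ot\cT\ot E_2'$.

The bundle ${\cal G}$ is one of finitely many, independent of $r$. So its
sections are determined by their jets of a fixed order at any one point. Each
differentiation lowers the number of factors in $U\ot\cT\ot E_2'$ by at most one.
Hence there is a constant $C$, independent of $r$ and $\sigma$, and a nonzero
homogeneous coefficient $\varphi\in\Lambda(U\ot E_1\ot E_2')$ of degree
$\leq uv^r$, which has $jv^{r-h}-C$ factors in $U\ot\cT_{y_1}\ot E_2'$ for every
$y_1$.

Choose Hermitian metrics on $U$ and on the $V_c$. Extend the orthogonal
projection of $E_1$ onto $\cT_{y_1}$ to a derivation $D_{y_1}$ of
$\Lambda(U\ot E_1\ot E_2')$. Then
$$\langle D_{y_1}\varphi,\varphi\rangle\geq(jv^{r-h}-C)\,\|\varphi\|^2.$$
By Schur's lemma, the average of the projections over $X_h$ is the scalar
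$(ha+1)/v^h$. Averaging gives $jv^{r-h}-C\leq u(ha+1)v^{r-h}$, which is false
for large $r$.
\qedin{Lemma \ref{light}}

\begin{lemma}\label{pure}
Let $P$ live in degrees $\geq0$ and let $u>0$. The following holds for all large
$r$. If $0\neq\sigma\in\Phi^r(P)$ has degree $\leq uv^r$ and $y$ is general,
then $Z(P)$ contains a pure tensor $f\ot w$ with $f\in sp_y(\sigma)$,
$w\in\Lambda^\nu U$ and $\nu\leq u$.
\end{lemma}

\pf Let $k$ work in Lemma \ref{mono} for all $A\subseteq P$ and all
$W=\Lambda^\nu U$. Put $u'=\lfloor u\rfloor+1$. Choose $h$ so that
$j=u'(ha-ku')$ exceeds $u(ha+1)$.

Take the multihomogeneous part of $\bar\sigma(y)$ given by Lemma \ref{light}.
More than $ku'$ simple indices $I$ have $\nu_I<u'$. So $k$ of them have the same
value $\nu\leq u$.

On the line spanned by $\xi_0$ and a simple $\xi_I$, the bundle $\cP$ is the
corresponding bundle of the line, tensored with the constant space
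$\bigotimes_{I'\neq0,I}\Lambda(U\ot\xi_{I'})$. So Lemma \ref{line} applies to the
$I$-th tensor factor of $\bar\sigma(y)$, and of each of its multihomogeneous
parts. Contract all factors except the chosen $k$ with suitable functionals. We
get a nonzero element of $A\ot(\Lambda^\nu U)^{\ot k}$, where $A=sp_y(\sigma)$.
Lemma \ref{mono} applies to it, with $Z=Z(P)\cap(A\ot\Lambda^\nu U)$.
\qedin{Lemma \ref{pure}}

\noindent{\it Proof of Proposition \ref{ann}.}
Fix a value $i$ of $r$ for which Lemma \ref{pure} holds for the module
$\Lambda U$ and the number $u$. Let $E=H^0(X_i,L)^*$. Apply Lemma \ref{pure} to
the module $\Phi^i(P)$ and the number $uv^i$. We get a pure tensor
$$F\ot\omega\in Z(\Phi^i(P)),\qquad F\in\Phi^i(P)_d,\quad
\omega\in\Lambda^\nu(U\ot E),\quad d\leq\nu\leq uv^i.$$
We have $\Lambda(U\ot E)=\Phi^i(\Lambda U)$, so the lemma applies a second time,
to $\omega$. Together with Lemma \ref{socle}(a), it gives, for a general
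$y\in X_i$, an element $0\neq g\in sp_y(\omega)$ with $g\in\Lambda U_0$ and
$\dim U_0\leq u$. We may also assume $\bar F(y)\neq0$, and we pick
$0\neq f\in sp_y(F)$. By Lemma \ref{socle}(b), it is enough to prove that
$f\ot g\in Z(P)$.

Let $\alpha$ and $\nu_0$ be the orders of $F$ and $\omega$. Put $k=\nu-d+1$ and
$k_0=\nu_0-\alpha+1$. Write $E=\CC\xi_0\oplus E'$ and
$\Lambda'=\Lambda(U\ot E')$. Evaluation at $y$ is a map of modules. So
$$F(y)\ot\omega\in(P\ot\Lambda U)\ot(\Lambda'\ot\Lambda')$$
is killed by $(\theta_0+\theta_1)^k$, where $\theta_0$ and $\theta_1$ are the
commuting operators $\theta$ of the two brackets.

Both operators preserve the total degree of the first bracket. The part of
$F(y)\ot\omega$ where this degree is least is $x=\bar F(y)\ot\bar\omega(y)$. So
$(\theta_0+\theta_1)^kx=0$. Separating the degrees in $P$, we get
$$\theta_0^j\theta_1^{k-j}x=0\qquad\mbox{for }0\leq j\leq k.$$
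In the second bracket, $x$ has bidegree $(d-\alpha,\nu-\nu_0)$. By (\ref{lef}),
$\theta_1^l$ is injective in this bidegree for $0\leq l\leq k-k_0$.

If $k_0\leq0$, the case $j=0$ gives $x=0$, which is absurd. So
$\nu_0\geq\alpha$, and the case $j=\min(k,k_0)$ gives $\theta_0^{k_0}x=0$.
Contracting the two factors $\Lambda'$, we find
$sp_y(F)\ot sp_y(\omega)\subseteq Z(P)$.
\qedin{Proposition \ref{ann}}

\head{REMOVING FACTORS FROM $X_n$}

Contraction with $H_n^*$ acts on the Koszul complex. So the dual of row $q$ is a
module $P^q(n)$ over $\Lambda H_n^*$. We grade it by
$$P^q(n)_{m+v}=K^q_m(n)^*.$$

Write $X_n=X_{n-r}\times Y$, where $Y=X_r$. The Koszul complex of $X_n$ in degree
$m$ is the complex of global sections of the acyclic bundles
$${\cal C}^q_m=\Lambda^{m-q}H_n\ot R_q(X_{n-r})\ot L^q$$
on $Y$. We have $\omega_Y=L^{-v}$. Hence ${\cal C}^*\ot\omega_Y$ is obtained by
applying the exact functor $P\mapsto\cP$ to the dual Koszul complex of
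$X_{n-r}$, graded as above. So the cohomology sheaves $\cH^q_m$ of
${\cal C}_m$ are vector bundles, and $\oplus_m(\cH^q_m)^*\ot\omega_Y$ is the
bundle attached to $P^q(n-r)$. In particular, $\cH^q_m$ has a filtration with
quotients
\begin{equation}\label{filt}
K^q_\alpha(n-r)\ot\Lambda^{m-\alpha}(H_{n-r}\ot\cQ^*)\ot L^\alpha.
\end{equation}

There is a spectral sequence
$$E_2^{j,q'}=H^j(Y,\cH^{q'}_m)\Longrightarrow K^{j+q'}_m(n).$$
By Serre duality, its edge maps $E_2^{ra,q-ra}\rightarrow K^q_m(n)$ give an
equivariant map of modules
$$\eta_r:P^q(n)\longrightarrow\Phi^r(P^{q-ra}(n-r)).$$
The edge map is induced by the inclusion of the canonical truncation of
${\cal C}_m$ in degrees $\leq q-ra$. Pushing this inclusion forward in two steps
gives $\eta_r=\Phi(\eta_{r-1})\circ\eta_1$.

The case $r=1$, Remark \ref{Bott}(a) and the symmetry of the factors give the
following form of the recursion of \cite{ORS}.

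\begin{remark}\label{type}
Let $\lambda$ be one of the partitions of a component of $K^q_m(n)$. Then there
is a $j\in\{0,\dots,a\}$ such that $K^{q-j}_{\lambda_j-j}(n-1)\neq0$. We call any
such $j$ a {\em type} of $\lambda$. It satisfies
$$\lambda_j\geq\tau(q-j)+j,\qquad m\geq(j+1)(\tau(q-j)+j).$$
\end{remark}

For $r=2$ we use an inequality in place of the theorem of Bott.

\begin{lemma}\label{Lap}
Let $\alpha,j\geq0$ and $e=\alpha+j>0$, and let $H$ be a vector space. If
$S_\lambda V_1\ot S_\mu V_2$ occurs in
$H^j(X_2,\Lambda^{m-\alpha}(H\ot\cQ^*)\ot L^\alpha)$, then
$$(j+2)e\leq\lambda_0+\mu_0+(j+2)m/e.$$
\end{lemma}

\pf Put $p=m-e$. Resolve the bundle by means of the surjection
$H\ot V_1\ot V_2\ot\cO\rightarrow H\ot L$. The group in question becomes the
cohomology at
$$\Lambda^p(V_1\ot V_2\ot H)\ot S^eV_1\ot S^eV_2\ot S^jH$$
of the Koszul differential $\partial=\sum_I\iota_I\ot x_I$. Here $I$ runs over
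triples of basis vectors, and $x_I$ is the product of the three variables.

Use the usual metrics, for which multiplication by a variable is adjoint to the
partial derivative. Then $\partial^*=\sum_I\iota_I^*\ot\partial/\partial x_I$,
with $\partial/\partial x_I$ the product of the three derivatives.

View the space above inside the full tensor product. For $1\leq l\leq p$, let
$A_l$ be the sum of the $e$ transpositions that exchange the $l$-th exterior copy
of $V_1$ with a symmetric copy. Define $B_l$ for $V_2$ and $C_l$ for $H$ in the
same way. The operators $A_l,B_l,C_l$ are self-adjoint and commute with one
another. The eigenvalues of $A_l$ and $B_l$ lie in $\{e,-1\}$, and those of $C_l$
in $\{j,-1\}$. The commutation rules give
$$\partial^*\partial=\sum_l(1+A_l)(1+B_l)(1+C_l),\qquad
\partial\partial^*=je^2-\sum_lA_lB_lC_l.$$
Let $D_l\geq0$ be the sum of the three pairwise products of $1+A_l$, $1+B_l$ and
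$1+C_l$. Then
$$\partial^*\partial+\partial\partial^*
=je^2-2p-\sum_l(A_l+B_l+C_l)+\sum_lD_l.$$

On the $\lambda$-isotypic part of $V_1^{\ot m}$, the sum of all transpositions
that move a given position is a Jucys-Murphy element. Its eigenvalues are
contents of boxes of $\lambda$, so they are at most $\lambda_0-1$. For a
symmetric position, the other symmetric positions contribute $e-1$. Therefore
$\sum A_l\leq e(\lambda_0-e)$. Likewise $\sum B_l\leq e(\mu_0-e)$, and clearly
$\sum C_l\leq jp$. A nonzero harmonic element now forces
$$je^2\leq(j+2)p+e(\lambda_0+\mu_0-2e).$$
\qedin{Lemma \ref{Lap}}

The next lemma will bound the number of factors. It uses a multilinear model of
the Koszul complex, related to the packing complexes of \cite{Ra}.

\begin{lemma}\label{many}
Fix $q\geq2$ and $m$. If $n$ is large, every component of $K^q_m(n)$ contains a
partition $\lambda$ with $\lambda_0\geq\tau(q)$.
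\end{lemma}

\pf Let $\Sigma$ be the symmetric group of $\{1,\dots,m\}$, and let $\Sigma_I$ be
that of a subset $I$. For representations $W_1,\dots,W_n$ of $\Sigma$, consider
the complex with terms
$$\bigoplus_{|I|=q}(W_1)_{\Sigma_I}\ot\dots\ot(W_n)_{\Sigma_I}.$$
Subscripts denote coinvariants, and the differential is the alternating sum of
the projections. The group $\Sigma$ acts, with the signs of oriented simplices.
For $W_c=V_c^{\ot m}$, the part on which $\Sigma$ acts by the sign is the Koszul
complex of $X_n$ in degree $m$. So by Schur-Weyl duality,
$(\lambda^1,\dots,\lambda^n)$ is a component exactly when the sign occurs in $H^q$
of the complex of the Specht modules $[\lambda^1],\dots,[\lambda^n]$.

Let $W$ be the sum of all $[\lambda]$ with $\lambda_0<\tau(q)$ (and at most $v$
parts), and let $W'=W^{\oplus\dim W}$. Form the complex
$$\cA^q=\bigoplus_{|I|=q}Sym(W'_{\Sigma_I})$$
of finitely generated $Sym\,W'$-modules. The same Schur functors of
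$W_{\Sigma_I}$ occur in $(W_{\Sigma_I})^{\ot n}$ and in $S^n(W'_{\Sigma_I})$. So it
is enough to show that the sign part of $H^q(\cA)$ is finite dimensional. We show
that its elements have zero germ at each point $z\neq0$ of $W'^*$.

Call two letters equivalent if their transposition fixes $z$. The summand of
$\cA$ indexed by $I$ is supported at $z$ only if $I$ lies in one class $J$. Let
$\cA_J$ be the complex formed with the subsets of $J$. Since $q\geq2$,
$$H^q(\cA)_z=\bigoplus_JH^q(\cA_J)_z.$$

The representation $W$ has a nonzero $\Sigma_J$-invariant, so $|J|<\tau(q)$ by
Young's rule. Thus $K^q_{|J|}(n')=0$ for all $n'$. By the first paragraph,
applied to $J$, the sign of $\Sigma_J$ does not occur in $H^q(\cA_J)$. As
$\Sigma_J$ fixes $z$, it does not occur in the stalk either. So no nonzero element
of $H^q(\cA)_z$ transforms by the sign under $\prod_J\Sigma_J$.
\qedin{Lemma \ref{many}}

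\head{SYZYGIES OF ALMOST MINIMAL DEGREE}

We have $N(q+a)=vN(q)$ and $N(q+1)\geq(1+1/a)N(q)$. For $q\geq a$ and
$0\leq j\leq a$,
\begin{equation}\label{N1}
(j+1)N(q-j)-N(q)=\left\{
\begin{array}{ll}
j(t-j)v^{s+1}&\mbox{if }j\leq t,\\
(j-t)(a-j)v^{s}&\mbox{if }j>t.
\end{array}\right.
\end{equation}
This is nonnegative, and it is at least $N(q)/v^2$ unless $j\in\{0,t,a\}$.

For $q\geq2a$ it follows that
\begin{equation}\label{N2}
(j+2)N(q-j)\geq(2+1/a)N(q)/v\qquad\mbox{for }0\leq j<2a.
\end{equation}
Indeed, for $j\leq a$ the left side is at least $(v+1)N(q)/v$. For $j=a+i$ with
$0<i<a$, it is at least $(1+\frac{v}{i+1})N(q)/v$.

\begin{notation}
Put $\rho=\liminf_{q\to\infty}\tau(q)/N(q)$. By (\ref{crude}), $0<\rho\leq1$. Let
$M(q)=\rho N(q)$ and $\varepsilon=v^{-5}$. Fix $q_1$, large in terms of $a$, such
that
$$\tau(q)\geq(1-\varepsilon)M(q)\qquad\mbox{for all }q\geq q_1-2a.$$
In row $q$, we call $m$ {\em small} if $m\leq(1+\varepsilon)M(q)$, and
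{\em moderate} if $m\leq(1+2v\varepsilon)M(q)$. We use the same words for the
corresponding degree $m+v$ of $P^q(n)$. We call a partition $\lambda$
{\em full} if $\lambda_a\geq\tau(q-a)$, and a component {\em full} if all its
partitions are.
\end{notation}

Let $q\geq q_1$, and let $\lambda$ belong to a component of moderate degree $m$.
If $\lambda$ has a type $j<a$, then $\lambda_a\leq m-(j+1)\lambda_j$. So Remark
\ref{type} and (\ref{N1}) leave two cases:
\begin{equation}\label{gap}
\begin{array}{l}
\lambda\mbox{ is full, and }\lambda_a\geq(1-\varepsilon)M(q)/v;\mbox{ or}\\[2pt]
\lambda\mbox{ has a type }j<a,\mbox{ and }
\lambda_a\leq(2v+1)\varepsilon M(q)<(1-\varepsilon)M(q)/v^2.
\end{array}
\end{equation}

Multiplication by $H_n^*$ adds one box to each partition, so it cannot pass from
one case to the other. Let $\bar P^q(n)$ be the quotient of $P^q(n)$ by the
degrees that are not moderate. It follows that $\bar P^q(n)$ is a direct sum of
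submodules, indexed by the set of factors whose partition is full. In particular,
the full components of small degree form a quotient module $F^q(n)$ of $P^q(n)$.

If $m$ is small and $\mu$ is a full partition of $m$, then
\begin{equation}\label{row0}
\mu_0\leq m-a\mu_a\leq(1+2v\varepsilon)M(q-a)<\tau(q')\qquad
\mbox{for all }q'>q-a.
\end{equation}

\begin{lemma}\label{edge}
Let $q\geq q_1$, and let $[\mu]$ denote the isotypic part whose last partition is
$\mu$.

(a) If $\mu$ is not full, then $\Phi(P^{q-a}(n-1))[\mu]=0$.

(b) If $\mu$ is full and $|\mu|$ is small, then
$\eta_1:P^q(n)[\mu]\rightarrow\Phi(P^{q-a}(n-1))[\mu]$ is an isomorphism. The
order of each nonzero element of the target is small in row $q-a$.
\end{lemma}

\pf By (\ref{filt}) and Remark \ref{Bott}(a), $E_2^{j,q'}[\mu]\neq0$ requires
$\mu_j-j\geq\tau(q')$. This proves (a). In (b), it follows from (\ref{row0}) that
$E_2^{j,q'}[\mu]=0$ for all $q'>q-a$, so the edge map is bijective. The leading
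term of a section comes from the quotient (\ref{filt}) with
$\alpha=\mu_a-a\leq|\mu|/v$.
\qedin{Lemma \ref{edge}}

\begin{lemma}\label{descent}
For $q\geq q_1$ and $r\geq0$, the map
$\psi_r:P^{q+ra}(n+r)\rightarrow\Phi^r(F^q(n))$ induced by $\eta_r$ is injective
on the full components of small degree.
\end{lemma}

\pf The case $r=0$ is the definition of $F^q(n)$, and
$\psi_r=\Phi(\psi_{r-1})\circ\eta_1$. By induction and Lemma \ref{edge}(b), it is
enough to prove the following claim, in which we rename the indices.

{\it Let $q\geq q_1+a$, and let $\sigma\neq0$ lie in the isotypic part $S$ of
$P^q(n)$ given by a full component of small degree $m$. Then the coefficients of
the leading term of $\eta_1(\sigma)$ involve only full components of
$P^{q-a}(n-1)$.}

By symmetry, we need only consider the factor $n-1$. Let $\lambda,\mu$ be the
last two partitions of $S$.

First we show that $\eta_2$ is injective on $S$. Otherwise, in the spectral
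sequence with $r=2$, the pair $(\lambda,\mu)$ occurs in some $E_2^{j,q-j}$ with
$j<2a$. By (\ref{filt}), Lemma \ref{Lap} then applies with
$$e\geq\tau(q-j)\geq(1-\varepsilon)M(q-j).$$
In particular $m/e\leq2v^2$. Using (\ref{N2}) and (\ref{row0}), we get
$$(1-\varepsilon)(2+1/a)M(q)/v\leq2(1+2v\varepsilon)M(q)/v+4v^3.$$
This is false, because $q_1$ is large.

By Remark \ref{Bott}(a), the quotients (\ref{gr}) with $\alpha>\mu_0+v$ have no
$\mu$-isotypic cohomology. By (\ref{row0}), $\mu_0$ is moderate in row $q-a$. So,
when computing $\Phi(\cdot)[\mu]$, we may discard the degrees that are not
moderate.

Write $\bar P^{q-a}(n-1)=P'\oplus P''$, where the last partition is full in $P'$
and not full in $P''$. Then
$$\Phi(P^{q-a}(n-1))[\mu]=\Phi(P')[\mu]\oplus\Phi(P'')[\mu],$$
equivariantly. By Lemma \ref{edge}(b), the part of $\eta_1(\sigma)$ in the second
summand is $\eta_1(\sigma'')$ for some $\sigma''\in S$. By Lemma \ref{edge}(a),
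the map $\eta_1$ of $X_{n-1}$ kills $P''$. Hence
$$\eta_2(\sigma'')=\Phi(\eta_1)(\eta_1(\sigma''))=0.$$
So $\sigma''=0$, and the claim follows.
\qedin{Lemma \ref{descent}}

\begin{lemma}\label{nofull}
Fix $t\neq0$. There is no sequence of full components of groups
$K^{q_i}_{m_i}(n_i)$, $i\gg 0$, with $q_i\equiv t\pmod a$, $q_i\rightarrow\infty$
and $\limsup m_i/M(q_i)\leq1$.
\end{lemma}

\pf Suppose there is one. Fix $q=sa+t\geq q_1$, and write $q_i=q+r_ia$. For large
$i$ the degree $m_i$ is small. By Lemma \ref{descent},
$\Phi^{r_i}(F^q(n_i-r_i))$ is then nonzero in degree
$$m_i+v\leq(M(q)+o(1))v^{r_i}.$$
In particular $F^q(n_i-r_i)\neq0$. By (\ref{row0}) and Lemma \ref{many}, the
numbers $n_i-r_i$ are bounded. So we may assume that they all equal one number
$n$.

Apply Proposition \ref{ann} to $F^q(n)$, with a real number slightly larger than
$M(q)$, and shrink the subspace it provides. We get an integer $u\leq M(q)$, an
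element $0\neq f\in F^q(n)_u$, and a subspace $U_0\subseteq H_n^*$ of dimension
$u$ with $U_0f=0$. The pairs $(\CC f,U_0)$ form a projective variety on which
$G=\prod_{c\leq n}GL(V_c)$ acts. So we may take a pair fixed by a Borel subgroup
$B$.

Regard $f$ as an element of the full part of $P^q(n)$. The degree $u+1$ is still
small, so $U_0f=0$ holds there too.

The element $f'$ of (\ref{lift}) has small degree. By Lemma \ref{edge} it equals
$\eta_1(f_1)$ for a unique $f_1\in P^{q+a}(n+1)_{uv}$ whose last partition is
full. The products of $f_1$ with $U_0\ot V_{n+1}^*$ have small degree and a full
last partition, and $\eta_1$ kills them. So they vanish. We can therefore repeat
the construction, and we obtain
$$0\neq f_k\in P^{q+ka}(n+k)_{uv^k}\qquad\mbox{for all }k\geq0.$$

Each $f_k$ is a $B$-eigenvector. Its weight is that of $f$ plus $v^k-1$ times that
of $\Lambda^uU_0$. Fix $c\leq n$. Let $\lambda$ and $\gamma$ be the partitions
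that describe the weights of $f$ and of $\Lambda^uU_0$ in the factor $c$. Thus
$|\gamma|=u$, and the $c$-th partition of $f_k$ is
$$\lambda^{(k)}=\lambda+(v^k-1)\gamma.$$

If $\lambda^{(k-1)}$ is full, then
$$\lambda^{(k)}_a\geq\lambda^{(k-1)}_a\geq(1-\varepsilon)M(q+ka)/v^2,$$
so $\lambda^{(k)}$ is full by (\ref{gap}). Hence all the $\lambda^{(k)}$ are
full. By the definition of $\rho$,
$$\lambda_a+(v^k-1)\gamma_a\geq\tau(q+(k-1)a)\geq(1-o(1))M(q)v^{k-1}.$$
Letting $k\rightarrow\infty$, we find $\gamma_a\geq M(q)/v\geq u/v$. So all $v$
parts of $\gamma$ are equal.

This holds for every $c$. The $B$-stable line $\Lambda^uU_0$ is therefore
$G$-stable. Since $H_n^*$ is irreducible and $u\geq v>0$, we get $U_0=H_n^*$.
Thus $v^n=u\leq N(q)<v^{s+2}$, so $n\leq s+1$. But then $q=sa+t>(n-1)a$, and row
$q$ of $X_n$ is zero. This contradicts $f\neq0$.
\qedin{Lemma \ref{nofull}}

\noindent{\it Proof of Theorem \ref{main}.}
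Let $q$ tend to infinity along any sequence with
$\limsup\tau(q)/M(q)\leq1$. We show that $\tau(q)=T(q)$ for all but finitely many
of its terms. For $t=0$ this is (\ref{crude}), so let $t\neq0$.

Put $m=\tau(q)$; we may assume that $m$ is small. Choose a component of
$K^q_m(n)$ with $n$ minimal. By Lemma \ref{nofull}, for large $q$ it is not full.
So one of its partitions has a type $j<a$.

The type $j=0$ would give $K^q_m(n-1)\neq0$, against the choice of $n$. If
$j\neq0,t$, then Remark \ref{type} and (\ref{N1}) give
$$m\geq(1-\varepsilon)(1+v^{-2})M(q)>(1+\varepsilon)M(q),$$
which is also impossible. Hence $j=t$, and
$$\tau(q)\geq(t+1)(\tau(sa)+t)=T(q).$$

Apply this first to a sequence along which $\tau(q)/N(q)$ tends to $\rho$. Since
$T(q)/N(q)\rightarrow1$, we get $\rho=1$. Then $\tau(q)\leq M(q)$ for every $q$,
by (\ref{crude}). So the argument applies to the sequence of all integers, and
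$\tau(q)=T(q)$ for all large $q$.
\qedin{Theorem \ref{main}}

\section{Proof of Proposition \ref{nonvan}}

We keep the notation $m=p+q$ and $N(q)=(t+1)v^{s+1}$. The case $q=0$ is trivial,
and the case $q^*=0$ follows from it by (\ref{dual}). So assume $q,q^*>0$.

Consider the coordinate subproducts
$$Y=\PP^a\times(\PP^a)^s\times\PP^t\times\{pt\},\qquad
Y^*=\PP^a\times\{pt\}\times\PP^{a-t}\times(\PP^a)^{n-s-2}$$
of $X_n$, where $\PP^t$ and $\PP^{a-t}$ meet in one point. They have dimensions
$q+a$ and $q^*+a$. We have $h^0(Y,L)=N(q)$ and $h^0(Y^*,L)=N(q^*)$. They meet
transversally in $\Pi=\PP^a\times\{pt\}$. Put
$$D=\omega_Y\ot L^v=\cO_Y(0,\dots,0,a-t).$$

\underline{The two ends of the interval.}
We have $H^0(D\ot L^{-1})=0$. So Green's duality \cite[2.c.6]{Gr} gives
$$K_{p,q}(Y)^*\cong H^0(Y,\Lambda^lM_Y\ot D),\qquad l=N(q)-v-m,$$
where $M_Y$ is the kernel of $H^0(Y,L)\ot\cO_Y\rightarrow L$.

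The bundle $M_Y$ contains $v^{s+1}\geq a-t$ copies of the pullback of
$\Omega_{\PP^t}(1)$. Each $\Omega^i_{\PP^t}(i+1)$, $0\leq i\leq t$, has nonzero
sections. So the group above is nonzero for $0\leq l\leq t(a-t)$.

Since $T(q)=N(q)-v-t(a-t)$, the groups $K_{p,q}(Y)$ and $K_{p,q}(X_n)$ are nonzero
for
$$T(q)\leq m\leq N(q)-v.$$
The same statement for $q^*$, together with (\ref{dual}), covers
$$v^n-N(q^*)\leq m\leq v^n-v-T(q^*).$$

\underline{The range $N(q)-v\leq m\leq v^n-N(q^*)$.}
Choose $q$ general linear forms $h$ vanishing on $Y^*$, then $q^*$ general linear
forms $h^*$ vanishing on $Y$, and then $v$ general linear forms $h'$. The common
zeros of $h,h^*$ on $X_n$ have dimension at most $a$, as one checks separately on
$Y$, on $Y^*$ and off their union. So $h,h^*,h'$ is a system of parameters of the
Cohen-Macaulay ring $R$ of $X_n$. We may therefore compute $K_{p,q}$ from the
Koszul complex of $A=R/(h,h^*,h')$ on $A_1$.

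Let $W$ and $W^*$ be the images in $A_1$ of the linear forms vanishing on $Y$ and
on $Y^*$ respectively. The forms $h,h'$ are independent on $Y$, the forms
$h^*,h'$ are independent on $Y^*$, and $h'$ restricts to a basis on $\Pi$. Hence
$${\rm codim}\,W=N(q)-q-v,\qquad\dim W^*=v^n-N(q^*)-q,\qquad W+W^*=A_1.$$

Let $y_1,\dots,y_q$ be the homogeneous coordinates on the factors that cut out
$Y^*$, and write $h_i=\sum_j\ell_{ij}y_j$. Let $b$ be a monomial with the
multidegree of $y_1\cdots y_q$ and with no zero on $\Pi$. Put
$$g=b\det(\ell_{ij})\in R_q.$$
By Cramer's rule, $W^*g=0$ in $A$.

The Koszul complex of $(h,h')$ on $Y$ is exact. Twisted by $L^q$, it gives a
connecting map
$$\delta:H^0(Y,L^q)\longrightarrow H^{q+a}(Y,L^{-v})=H^0(Y,D)^*.$$
This map kills the multiples of $h$ and $h'$. Since $h^*$ vanishes on $Y$, it
induces a map on $A_q$.

The matrix $(\ell_{ij})$ maps the suitably twisted Koszul complex of $(y,h')$ to
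this one. The map is the identity on the first term $L^{-v}$, and it is
$\det(\ell_{ij})$ on the last term. So $\delta(g)$ is, up to sign, the image of
$b|_\Pi\neq0$ under
$$H^0(\Pi,\cO)\cong H^a(\Pi,L^{-v})\longrightarrow H^{q+a}(Y,L^{-v}).$$
The last map is dual to the restriction
$H^0(Y,D)\rightarrow H^0(\Pi,D)\cong\CC$, which is onto. Thus $\delta(g)\neq0$.
Consequently there is a functional $\varphi$ on $A_q$ with $\varphi(g)\neq0$ and
$\varphi(W\cdot A_{q-1})=0$.

In the present range, ${\rm codim}\,W\leq p\leq\dim W^*$. So $A_1$ has a basis
whose first $p$ elements $w_1,\dots,w_p$ lie in $W^*$ and whose other elements lie
in $W$. Then $w_1\wedge\dots\wedge w_p\ot g$ is a Koszul cycle. Consider the
functional that applies $\varphi$ to the coefficient of
$w_1\wedge\dots\wedge w_p$. It kills all boundaries, but not this cycle. Hence
$K_{p,q}(X_n)\neq0$.
\qedin{Proposition \ref{nonvan}}

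\end{document}
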